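# Sharp non-asymptotic Bayesian adaptation and the second-order cost of adapting to an ellipsoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Gaussian sequence model, Yano and Komaki constructed a prior whose posterior mean is minimax over Sobolev ellipsoids up to a smoothness-dependent constant. We give an explicit proper prior for which the leading constant is 1, non-asymptotically and simultaneously over all ellipsoids with ordered axes. If $R$ is the minimax risk in units of the noise variance, its excess risk is $O(R^{1/3}\log^{2/3}R)$. We show that the optimal excess risk over this class has exact order $R^{1/3}$ and is attained by a posterior mean. On the Sobolev scale, a posterior mean attains excess $O(\log R)$. We also prove Pinsker's theorem with a logarithmic remainder, and determine the trade-off between the leading constant and exponential posterior tails.

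## 1. Background and results

We observe $X_i=\theta_i+\varepsilon Z_i$, $i\ge1$, where $\theta\in\ell_2$ and the $Z_i$ are independent standard normal. We take $\varepsilon=1$. For general $\varepsilon$, rescale the prior by $\varepsilon$, replace $B$ below by $B/\varepsilon$, and multiply risks by $\varepsilon^2$. The letters $C,c$ denote positive **absolute** constants.

An *ordered ellipsoid* is a set $E=\{\theta:\sum a_i^2\theta_i^2\le B^2\}$ with $B>0$ and $0<a_1\le a_2\le\cdots\to\infty$. The Sobolev ellipsoid $E(\alpha,B)$ has $a_i=i^\alpha$, $\alpha>0$. Put
$$\mathcal R(T,\theta)=\mathbb E_\theta\|T-\theta\|^2,\qquad \mathcal R(T,E)=\sup_{\theta\in E}\mathcal R(T,\theta),\qquad R(E)=\inf_T\mathcal R(T,E).$$
The *monotone oracle risk* is
$$r(\theta)=\inf_{1\ge\lambda_1\ge\lambda_2\ge\cdots\ge0}r(\lambda,\theta),\qquad r(\lambda,\theta)=\sum_i\big[(1-\lambda_i)^2\theta_i^2+\lambda_i^2\big].$$
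We write $\hat\theta_\Pi$ for the posterior mean under a prior $\Pi$.

### Previous results

Let $B\ge1$ and $\tau=B^{2/(2\alpha+1)}$. Yano and Komaki [1] construct one prior such that, for $\theta\in E=E(\alpha,B)$,
$$\mathbb E_\theta\Pi(\|\vartheta-\theta\|^2\ge C_\alpha\tau\mid X)\le e^{-c_\alpha\tau},\qquad \mathcal R(\hat\theta_\Pi,E)\le C_\alpha R(E).\tag{1}$$
Other rate-exact Bayesian results [2–4] also leave the constant unspecified. For Kullback–Leibler prediction, improper blockwise Stein priors give the sharp asymptotic constant [5].

Non-Bayesian and empirical Bayes estimators attain Pinsker's constant [6] adaptively [7–9]. Monotone shrinkage in dimension $n$ has been analysed with remainders of order $\sqrt n$ [10, 11]. For finite families of shrinkage rules, exponential weighting has a remainder logarithmic in the size of the family [12, 13].

These oracle bounds compare with linear estimators. The best bound I know on the gap between the linear minimax risk $R_L(E)$ and $R(E)$ has order $\sqrt{R\log R}$ on Sobolev ellipsoids [14, Theorem 5].

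### New results

**Theorem 1 (explicit prior).** For $\eta\in[0,1]$, let $\Pi_\eta$ be the proper prior of Section 3. For every $\theta\in\ell_2$, with $r=r(\theta)$:

* (a) $\mathcal R(\hat\theta_{\Pi_\eta},\theta)\le(1+4\eta)r+C(1+r)^{1/3}\log^{2/3}(2+r)$;
* (b) $\mathbb E_\theta\int\|\vartheta-\theta\|^2\,d\Pi_\eta(\vartheta\mid X)\le C(1+r)$;
* (c) $\mathbb E_\theta\int\exp(\eta\|\vartheta-\theta\|^2/128)\,d\Pi_\eta(\vartheta\mid X)\le e^{C(1+r)}$.

**Theorem 2 (Pinsker's theorem with logarithmic remainder).** For every ordered ellipsoid,
$$\sup_{\theta\in E}r(\theta)\le R_L(E)\le R(E)+\log(1+R(E))+C.$$

**Theorem 3 (smaller remainders).** There are proper priors $\Pi'$ and $\Pi''$ on $\ell_2$ with the following properties.

* (a) For all $\theta$, $\mathcal R(\hat\theta_{\Pi'},\theta)\le r(\theta)+C(1+r(\theta))^{1/3}$. Hence, for every ordered ellipsoid,
$$\mathcal R(\hat\theta_{\Pi'},E)\le R(E)+C(1+R(E))^{1/3}.$$
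* (b) For every Sobolev ellipsoid, $\mathcal R(\hat\theta_{\Pi''},E)\le R(E)+C\log(2+R(E))$.

**Theorem 4 (lower bounds).**

* (a) For every integer $K\ge C$ and every estimator $T$, there is an ordered ellipsoid with $K^3/5\le R(E)\le K^3/2$ and $\mathcal R(T,E)\ge R(E)+cR(E)^{1/3}$.
* (b) Suppose a prior on $\ell_2$ satisfies $\mathbb E_0\int e^{a\|\vartheta\|^2}d\Pi(\vartheta\mid X)<\infty$ for some $a\in(0,1]$. Then, for $\alpha=a/3$,
$$\liminf_{B\to\infty}\frac{\mathcal R(\hat\theta_\Pi,E(\alpha,B))}{R(E(\alpha,B))}\ge1+\frac a{18}.$$

### Comparison with (1)

The ellipsoid $E=E(\alpha,B)$ contains $[-1,1]^{\lfloor\tau\rfloor}$, and projection on the first $\lfloor\tau\rfloor$ coordinates has risk at most $2\tau$ on $E$. Thus $c\tau\le R(E)\le2\tau$ and $r\le2\tau$ on $E$. For all $\alpha>0$ and $B\ge1$ we obtain
$$\frac{\mathcal R(\hat\theta_{\Pi_\eta},E)}{R(E)}\le1+4\eta+C\Big(\frac{\log2\tau}{\tau}\Big)^{2/3},\qquad \frac{\mathcal R(\hat\theta_{\Pi''},E)}{R(E)}\le1+C\,\frac{\log 2\tau}{\tau}.$$
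For $\eta>0$, Markov's inequality also gives
$$\mathbb E_\theta\Pi_\eta(\|\vartheta-\theta\|^2\ge C\tau/\eta\mid X)\le e^{-\tau}.$$
So every $\eta>0$ gives both parts of (1) with constants free of $\alpha$, and $\eta=0$ gives the exact minimax constant.

The first bound in (1), applied at $\theta=0$ for all $B$, implies the hypothesis of Theorem 4(b). Hence no prior satisfying (1), including that of [1], attains the exact constant for every $\alpha$. Theorem 4(b) also shows that the term $4\eta r$ has the best order compatible with Theorem 1(c).

To my knowledge, Theorems 1–4 are new, and the order $R^{1/3}$ is new even for non-Bayesian estimators. The priors in Theorem 3 come from an existence argument. I do not claim that the logarithms in Theorems 1(a), 2 and 3(b) are necessary.

## 2. The monotone oracle

We use the standard level-set description of isotonic regression, on an index set $\{1,\dots,n\}$ with $n\le\infty$. Put
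$$y_i=X_i^2,\qquad Y(d)=\sum_{i\le d}y_i,\qquad M(d)=\mathbb E_\theta Y(d)=\sum_{i\le d}(1+\theta_i^2).$$
Let $b_1\ge b_2\ge\dots\ge1$ be the slopes of the least concave majorant of $M$, so that $\sum(b_i-1)=\|\theta\|^2$. Set
$$\lambda_i^\circ=1-1/b_i,\qquad D(t)=\#\{i:b_i>t\}.$$
The majorant touches $M$ at its kinks and endpoints. Therefore
$$D(t)\ \text{ maximizes }\ d\mapsto M(d)-td,\tag{2}$$
where $t>1$ if $n=\infty$. For $0<x<1$ it follows that
$$\Phi(x):=\max_d\,[(1-x)M(d)-d]=\sum_ib_i(\lambda_i^\circ-x)_+ .$$
For nonincreasing $\lambda\in\ell_2$ with values in $[0,1]$, let $d(x)=\#\{i:\lambda_i>x\}$. Fubini's theorem gives
$$r(\lambda,\theta)=\|\theta\|^2-2\int_0^{\lambda_1}[(1-x)M(d(x))-d(x)]\,dx\ \ge\ \|\theta\|^2-2\int_0^{\lambda_1}\Phi.\tag{3}$$
Equality holds for $\lambda^\circ$. Hence $\lambda^\circ$ attains the oracle risk, and
$$r(\theta)=\|\theta\|^2-2\int_0^1\Phi=\sum_i\lambda_i^\circ.\tag{4}$$

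We also record Stein's identity in finite dimension. For smooth data-dependent weights $\bar\lambda_i\in[0,1]$ with polynomially bounded derivatives,
$$\mathcal R\big((\bar\lambda_iX_i)_i,\theta\big)=\|\theta\|^2+\mathbb E_\theta\Big[S(\bar\lambda)+2\sum_iX_i\partial_i\bar\lambda_i\Big],\tag{5}$$
where $S(\lambda)=\sum_i[(\lambda_i^2-2\lambda_i)y_i+2\lambda_i]$.

## 3. The explicit prior

The blocks $\{n,\dots,2n-1\}$, $n=1,2,4,\dots$, are independent under $\Pi_\eta$. Fix a block and relabel its coordinates $1,\dots,n$. Define
$$L_k=\log(2nk),\qquad L=L_1,\qquad h=\tfrac1{60}(L/n)^{1/3}\le\tfrac1{60},$$
$$u_k=\frac1{1+k^2h^2},\qquad x_k=1-u_k\qquad(k\ge0),$$
$$\delta_k=x_k-x_{k-1},\qquad c_k=\log\frac{u_{k-1}}{u_k},\qquad p_k=(2nk)^{-5}\qquad(k\ge1).$$
Let $\pi_k(0)=1$ and $\pi_k(d)=p_k$ for $1\le d\le n$.

The hyperparameter is a sequence of cut-offs $\mathbf d=(d_k)_{k\ge1}$ in $\{0,\dots,n\}$, of which finitely many are nonzero. It determines weights $\lambda_i=\sum_k\delta_k1\{i\le d_k\}<1$. The prior on the block is
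$$\Pr(\mathbf d)\propto\prod_k\pi_k(d_k)e^{-(1+\eta)c_kd_k/2}\prod_i(1-\lambda_i)^{-1/2},\qquad \vartheta\mid\mathbf d\sim\bigotimes_i N\Big(0,\frac{\lambda_i}{1-\lambda_i}\Big).\tag{6}$$
The product over $i$ cancels the determinant in the marginal likelihood, in the spirit of Hartigan's Akaike priors [15].

**Properness.** A convex function has increasing increments. So, for convex $f$ with $f(0)=0$, adding the $\delta_k$ in increasing order of $k$ gives
$$f(\lambda_i)\le\sum_k[f(x_k)-f(x_{k-1})]\,1\{i\le d_k\}.\tag{7}$$
Taking $f(x)=-\log(1-x)$,
$$-\sum_i\log(1-\lambda_i)\le\sum_kc_kd_k.\tag{8}$$
The total unnormalized mass in (6) is therefore at most $\prod_k(1+np_k)\le1+Cn^{-4}$, and $\mathbf d=0$ has mass 1. By Borel–Cantelli, $\Pi_\eta$ is a probability measure on finitely supported sequences.

**The posterior.** Given $\mathbf d$, the density of $X$ relative to $N(0,I)$ is $\prod_i(1-\lambda_i)^{1/2}e^{\lambda_iy_i/2}$. Thus *the cut-offs are independent under the posterior*, with
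$$\Pr(d_k=d\mid X)\propto\pi_k(d)e^{F_k(d)},\qquad F_k(d)=\frac{\delta_k}2\big(Y(d)-t_kd\big),\qquad t_k=(1+\eta)\frac{c_k}{\delta_k}.$$
Given $\mathbf d$ and $X$, the $\vartheta_i$ are independent $N(\lambda_iX_i,\lambda_i)$. The posterior mean is
$$\hat\theta_i=\bar\lambda_iX_i,\qquad \bar\lambda_i=\sum_k\delta_kP_{ki},\qquad P_{ki}=\Pr(d_k\ge i\mid X).$$

## 4. Proof of Theorem 1

Steps 1–5 concern one block, and the notation of Section 2 refers to that block. Put $s=\|\theta\|^2$ and $\rho=\sum\lambda_i^\circ\le\min(n,s)$. Write $\langle\cdot\rangle$ for posterior expectation.

From $\delta_k=(2k-1)h^2u_ku_{k-1}$ and $c_k=\int_{u_k}^{u_{k-1}}du/u$, we get
$$\delta_k\le2h\sqrt{x_k}\,u_{k-1},\qquad u_{k-1}\le2u_k,\qquad \frac{\delta_k}{u_{k-1}}\le c_k\le\frac{\delta_k}{u_k}\le4h\sqrt{x_k}.\tag{9}$$
Also $x_k\le4x_{k-1}+h^2$, $nh^3=L/60^3$ and $\log(1/h)\le CL$. For $0\le z\le1$,
$$\sum_{k:\,x_{k-1}<z}u_{k-1}L_k\le CL(1+\sqrt z/h).\tag{10}$$
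Indeed, the sum over all $k$ is at most $CL/h$ by integral comparison. For $z\le1/2$, only indices $k\le1+\sqrt{2z}/h$ occur.

### Step 1. A risk identity

We have $\partial_iP_{ki}=\delta_kX_iP_{ki}(1-P_{ki})$. By posterior independence,
$$V:=\sum_iy_i\operatorname{Var}(\lambda_i\mid X)=\sum_k\delta_k^2\sum_iy_iP_{ki}(1-P_{ki})=\sum_iX_i\partial_i\bar\lambda_i.$$
Since $S(\bar\lambda)=\langle S(\lambda)\rangle-V$, identity (5) becomes
$$\mathcal R(\hat\theta,\theta)=s+\mathbb E\langle S(\lambda)\rangle+\mathbb EV.\tag{11}$$

Let $\sigma_k=u_{k-1}+u_k$. Then
$$\sigma_kc_k/\delta_k=c_k\coth(c_k/2)\in[2,\,2+c_k^2/6].$$
Applying (7) to $f(x)=x^2-2x$ therefore gives $S(\lambda)\le-2\sum_k\sigma_kF_k(d_k)$.

Nonnegativity of the relative entropy of the posterior with respect to the normalized $\pi_k$ gives
$$\langle F_k(d_k)\rangle\ge\log\sum_d\pi_k(d)e^{F_k(d)}-\log(1+np_k).$$
Hence, for arbitrary $d_k^*\in\{0,\dots,n\}$,
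$$\langle S(\lambda)\rangle\le-2\sum_k\sigma_kF_k(d_k^*)+20\sum_{k:\,d_k^*>0}u_{k-1}L_k+C.\tag{12}$$

### Step 2. The mean term

Let $\lambda^*\in[0,1]^n$ be nonincreasing, and put $\bar x_k=1-\sigma_k/2$, the midpoint of $[x_{k-1},x_k]$. Take $d_k^*=\#\{i:\lambda_i^\circ>\bar x_k\}$ if $x_{k-1}<\lambda_1^*$, and $d_k^*=0$ otherwise. In the first case,
$$-2\sigma_k\mathbb EF_k(d_k^*)\le-2\delta_k\Phi(\bar x_k)+(2\eta+c_k^2/3)\,\delta_kd_k^*.$$
If $i\le d_k^*$ then $x_k\le2\lambda_i^\circ$. Thus $\sum_k\delta_kd_k^*\le2\rho$.

The midpoint rule is exact for $b_i(\lambda_i^\circ-x)_+$ except on the interval with $x_{k-1}\le\lambda_i^\circ<x_k$. There $b_i\le1/u_k$, so the error is at most
$$\delta_k^2/u_k\le8h^2x_k\le Ch^2(\lambda_i^\circ+h^2).$$
Combining these facts with (3), (10) and (12),
$$s+\mathbb E\langle S(\lambda)\rangle\le r(\lambda^*,\theta)+4\eta\rho+C\big(h^2\rho+L+L\sqrt{\lambda_1^*}/h\big).\tag{13}$$

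### Step 3. Localizing the cut-offs

Fix $0<\gamma\le1/20$ and set
$$g_k=2h\sqrt{x_k}+\gamma x_k\in[\delta_k,1/12],\qquad d_k^\pm=D\big((1\mp3g_k)t_k\big).$$
We claim
$$\mathbb E\sum_{i>d_k^+}(y_i+t_k)P_{ki}\le\frac{2L}{g_k\delta_k},\qquad \mathbb E\sum_{i\le d_k^-}y_i(1-P_{ki})\le\frac{12L_k}{g_k\delta_k}.\tag{14}$$

Write $g,\delta,t,d^\pm$ for the quantities at level $k$. For $a<1$,
$$\mathbb Ee^{ay_i/2}=(1-a)^{-1/2}e^{a\theta_i^2/(2(1-a))}\le\exp\frac{a(1+\theta_i^2)}{2(1-a)}.$$
For $d>d^+$ we have $\Pr(d_k=d\mid X)\le e^{F_k(d)-F_k(d^+)}$. By (2), $M(d)-M(d^+)\le(1-3g)t(d-d^+)$. Using $\delta\le g$,
$$\mathbb E\Big[\Pr(d_k=d\mid X)\,e^{\frac{g\delta}2\sum_{d^+<i\le d}(y_i+t)}\Big]\le\exp\Big\{\frac{\delta t(d-d^+)}2\Big[\frac{(1+g)(1-3g)}{1-(1+g)\delta}-(1-g)\Big]\Big\}\le1.$$
For $d<d^-$ we have $\Pr(d_k=d\mid X)\le p_k^{-1}e^{F_k(d)-F_k(d^-)}$ and $M(d^-)-M(d)\ge(1+3g)t(d^--d)$. Thus
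$$\mathbb E\Big[\Pr(d_k=d\mid X)\,e^{\frac{g\delta}2\sum_{d<i\le d^-}y_i}\Big]\le\frac1{p_k}\exp\Big\{\frac{\delta t(d^--d)}2\Big[1-\frac{(1-g)(1+3g)}{1+(1-g)\delta}\Big]\Big\}\le\frac1{p_k}.$$
Summing over $d$ bounds the two exponential moments by $1+n$ and $1+n/p_k$. Jensen's inequality proves (14).

Next put $z_i=1-(1+\eta)/b_i\le\lambda_i^\circ$. Since $(1+\eta)/t_k\in[u_k,u_{k-1}]$ and $\delta_k\le g_k\le1/12$,
$$i\le d_k^+\ \Rightarrow\ x_k\le z_i+5g_k,\qquad i>d_k^-\ \Rightarrow\ x_{k-1}\ge z_i-5g_k.\tag{15}$$
Because $5g_k\le100h^2+x_k/2$, we also get
$$i\le d_k^+\ \Rightarrow\ x_k\le\mu_i:=2\lambda_i^\circ+200h^2.\tag{16}$$

### Step 4. The variance term

Split the inner sum in $V$ at $d_k^-$ and $d_k^+$. By (2), $M(d_k^+)-M(d_k^-)\le2t_k(d_k^+-d_k^-)$. So (14) gives
$$\mathbb EV\le2\sum_i\ \sum_{k:\,d_k^-<i\le d_k^+}\delta_k^2t_k+14\sum_k\frac{L_k\delta_k}{g_k}.$$

Fix $i$ in the first sum. By (9) and (16), $\delta_kt_k\le8h\sqrt{\mu_i}$. By (15), the disjoint intervals $(x_{k-1},x_k)$ that occur have total length at most $10(2h\sqrt{\mu_i}+\gamma\mu_i)$. The first sum is therefore at most
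$$C(h^2+h\gamma)\sum_i\mu_i\le C\big((h^2+h\gamma)\rho+L\big).$$

In the second sum, the terms with $k\le1/h$ contribute at most
$$CL\int_0^1\frac{dx}{2h\sqrt x+\gamma x}\le\frac{CL}\gamma\log(1+\gamma/h).$$
For $k>1/h$ we have $g_k\ge(h+\gamma)/2$. Also $\sum_kL_k\delta_k\le CL$ by (9) and (10). These terms contribute at most $CL/(h+\gamma)$, which obeys the same bound.

Together with (11) and (13), this proves
$$\mathbb EV\le C\Delta_n,\qquad \mathcal R(\hat\theta,\theta)\le r(\lambda^*,\theta)+4\eta\rho+C\Delta_n,\tag{17}$$
where
$$\Delta_n=(h^2+h\gamma)\rho+L+\frac{L\sqrt{\lambda_1^*}}h+\frac L\gamma\log\Big(1+\frac\gamma h\Big).$$

### Step 5. Inactive levels

Suppose $s\le n$, and call level $k$ *inactive* if $\delta_ks\le L_k$. Since $c_k\ge-\log(1-\delta_k)$, we have $\mathbb Ee^{F_k(d)}\le e^{\delta_ks}$. Under the law tilted by $e^{F_k(d)}$, the mean of $y_i$ is at most $2(1+\theta_i^2)$. Using $\Pr(d_k=d\mid X)\le p_ke^{F_k(d)}$ for $d\ge1$, every inactive level satisfies
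$$\mathbb E\sum_i(1+y_i)P_{ki}\le5n^2p_ke^{\delta_ks}\le n^{-2}.\tag{18}$$

### Step 6. Proof of (a)

Let $\lambda^*$ attain the oracle risk $r$ of the whole sequence, and use its restriction in each block. Put
$$N=4(1+r),\qquad \psi=N^{1/3}\log^{2/3}N.$$
The values $\rho$ of the blocks sum to at most $r$. By (4), all weights $\lambda_i^*$ in the block of size $n$ are at most $r/n$. They are therefore at most $1/4$ when $n>N$, and
$$\sum_{\text{blocks with }n>N}s\le2r.\tag{19}$$

*Blocks with $n\le N$.* Take $\gamma=h$. As $\rho\le n$, we get $\Delta_n\le Cn^{1/3}L^{2/3}$. These bounds sum to at most $C\psi$.

*Blocks with $N<n<N^3$.* Put $v=n/N$ and $h_*=(\log N/N)^{1/3}$. Take $\gamma=h_*v^{1/8}/40$, which is at most $1/20$. Here $L\asymp\log N$, $h\asymp h_*v^{-1/3}$, $\rho\le N$ and $\lambda_1^*\le1/v$. Hence
$$\Delta_n\le C\psi\,v^{-1/8}\log(2v)+C\log N.$$
The sum over dyadic $n$ is at most $C\psi$.

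*Blocks with $n\ge N^3$.* Here $\delta_ks\le2hs\le L$, so all levels are inactive. By (18), $\mathbb E\langle\|\vartheta\|^2\rangle\le n^{-2}$. Therefore, on such a block,
$$\mathcal R(\hat\theta,\theta)\le\mathbb E\langle\|\vartheta-\theta\|^2\rangle\le s+3n^{-1/2}\le r(\lambda^*,\theta)+4r^2/n+3n^{-1/2}.\tag{20}$$
The last two terms sum to at most $C$. Adding the three ranges proves (a).

### Step 7. Proof of (b)

In each block,
$$\langle\|\vartheta-\theta\|^2\rangle=\|\hat\theta-\theta\|^2+V+\sum_i\bar\lambda_i,\qquad \sum_i\bar\lambda_i\le n.$$
By (17), Step 6 and (19), it suffices to prove $\mathbb E\sum\bar\lambda_i\le Cs+n^{-2}$ when $n>N$.

The inactive levels contribute at most $n^{-2}$. If any other level exists, let $k_0$ be the first. Then $L\le\delta_{k_0}s\le2k_0h^2s$. Take $\gamma=1/20$, so that $g_kt_k\ge k^2h^2/40$. By (14),
$$\sum_{k\ge k_0}\delta_k\,\mathbb E\sum_iP_{ki}\le\sum_{k\ge k_0}\delta_kd_k^++\frac{CL}{h^2k_0}\le\sum_{k\ge k_0}\delta_kd_k^++Cs.$$
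If $k_0\ge22$, then $x_{k_0}\ge400h^2$, and (16) bounds the remaining sum by $4\rho\le4s$. If $k_0<22$, then (16) bounds it by $2\rho+200nh^2$, and $nh^2\le L/h^2\le44s$. This proves (b).

### Step 8. Proof of (c)

*Blocks with $n\le N$.* Take every $d_k^*=n$ in (12). Since $\sum\sigma_k\delta_k=1$ and $\sum\sigma_kc_k\le3$, for every $X$ we have
$$\|\hat\theta-X\|^2\le Y(n)+\langle S(\lambda)\rangle\le Cn.$$
Let $m$ be the marginal Lebesgue density of $X$. Then $\nabla\log m=\hat\theta-X$, so for $z\in\mathbb R^n$,
$$\langle e^{z\cdot(\vartheta-X)}\rangle=e^{\|z\|^2/2}\,\frac{m(X+z)}{m(X)}\le e^{\|z\|^2+Cn}.$$
Integrating over $z\sim N(0,I/4)$ gives $\langle e^{\|\vartheta-X\|^2/8}\rangle\le e^{Cn}$. Hence $\mathbb E\langle e^{\|\vartheta-\theta\|^2/16}\rangle\le e^{Cn}$. These blocks have total size at most $2N$.

*Blocks with $n>N$.* Compare $\mathbf d$ with $0$, and use $\min(1,z)\le\sqrt z$ and (8). This gives
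$$\Pr(\mathbf d\mid X)\le\prod_k\sqrt{\pi_k(d_k)}\ \prod_i(1-\lambda_i)^{1/4}e^{\lambda_iy_i/4-\eta\lambda_i/4}.$$
Write $\vartheta_i=\lambda_iX_i+\sqrt{\lambda_i}\,\xi_i$ with $\xi_i$ standard normal. Then $\vartheta_i^2\le2\lambda_i^2y_i+2\lambda_i\xi_i^2$, so
$$\mathbb E[e^{\eta\vartheta_i^2/32}\mid\mathbf d,X]\le e^{\lambda_i^2y_i/16+\eta\lambda_i/8}.$$
Multiply the two bounds and take the expectation under $\theta=0$. Coordinate $i$ contributes at most
$$(1-\lambda_i)^{1/4}(1-\lambda_i/2-\lambda_i^2/8)^{-1/2}\le1.$$
Thus $\mathbb E_0\langle e^{\eta\|\vartheta\|^2/32}\rangle\le\prod_k(1+n\sqrt{p_k})\le\exp(Cn^{-3/2})$.

Let a prime denote restriction to the union of these blocks. Cauchy–Schwarz, Jensen's inequality and (19) give
$$\mathbb E_\theta\langle e^{\eta\|\vartheta'\|^2/64}\rangle\le e^{\|\theta'\|^2/2}\big(\mathbb E_0\langle e^{\eta\|\vartheta'\|^2/32}\rangle\big)^{1/2}\le Ce^r.$$
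Finally, $\|\vartheta'-\theta'\|^2\le2\|\vartheta'\|^2+4r$. Independence of the blocks proves (c). ∎

## 5. Proof of Theorem 2

Pinsker's weights are $\lambda_i=(1-\kappa a_i)_+$, where $\kappa>0$ solves
$$q:=\sum_i\lambda_i(1-\lambda_i)=\kappa^2B^2.$$
The linear minimax risk is $R_L=\sum\lambda_i$ [6]. For $\theta\in E$ we have $r(\lambda,\theta)\le q+\sum\lambda_i^2=R_L$, which gives the first inequality.

Let $m$ be the number of positive weights, and let $\Lambda=\operatorname{diag}(\lambda_i)$. Put
$$G=\bigotimes_iN\Big(0,\frac{\lambda_i}{1-\lambda_i}\Big),\qquad Q(\theta)=\sum_{i\le m}(1-\lambda_i)^2\theta_i^2.$$
We condition Pinsker's Gaussian prior on a thin shell:
$$A=\{q-1<Q\le q\},\qquad \nu=G(\cdot\mid A),\qquad H=-\log G(A).$$
The prior $\nu$ is supported on $E$. On its support, $\Lambda X$ has risk at least $R_L-1$.

**Probability of the shell.** Under $G$, $Q$ is a weighted sum of independent $\chi_1^2$ variables. It has mean $q$, variance $\sigma^2\le R_L$, and fourth central moment at most $15\sigma^4$. Hölder's inequality gives $\mathbb E|Q-q|\ge\sigma/\sqrt{15}$. Applying Cauchy–Schwarz to the positive and negative parts shows that $\Gamma(t)=G(Q\le t)$ satisfies
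$$1/60\le\Gamma(q)\le59/60.$$
Chebyshev's inequality gives $\Gamma(q+11\sigma)\ge120/121$.

Marginals of log-concave functions are log-concave (Prékopa's theorem), and $Q$ is convex. So $\Gamma$ is log-concave, and for $q>1$,
$$\log\frac{\Gamma(q)}{\Gamma(q-1)}\ge\frac1{11\sigma}\log\frac{\Gamma(q+11\sigma)}{\Gamma(q)}\ge\frac c\sigma.$$
For $q\le1$ we have $G(A)=\Gamma(q)$. In both cases $G(A)\ge c/(1+\sigma)$, that is,
$$H\le\tfrac12\log(1+R_L)+C.\tag{21}$$

**Effect on the posterior mean.** Under $G$, the law of $\theta-\Lambda X$ given $X$ is $N(0,\Lambda)$. By Jensen's inequality, for every $z$,
$$z\cdot(\hat\theta_\nu-\Lambda X)\le\|z\|^2/2-\log G(A\mid X).$$
Thus $\|\hat\theta_\nu-\Lambda X\|^2\le-2\log G(A\mid X)$. The marginal of $X$ under $\nu$ has density $G(A\mid X)/G(A)$ relative to its marginal under $G$. A second use of Jensen's inequality gives
$$\mathbb E_\nu\|\hat\theta_\nu-\Lambda X\|^2\le2\log\mathbb E_\nu\frac1{G(A\mid X)}=2H.$$

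By orthogonality, every estimator $T$ satisfies
$$\mathcal R(T,E)\ge\mathbb E_\nu\|T-\theta\|^2\ge R_L-1-2H+\mathbb E_\nu\|T-\hat\theta_\nu\|^2.$$
Hence $R(E)\ge R_L-\log(1+R_L)-C$. This first gives $R_L\le2R(E)+C$, and then the theorem. ∎

The same bounds give an inequality needed in Section 7:
$$\mathcal R(T,E)\ge R_L-1-4H+\tfrac12\mathbb E_\nu\|T-\Lambda X\|^2.\tag{22}$$

## 6. Proof of Theorem 3

### 6.1 From estimators to posterior means

The next lemma is an approximate complete class theorem in the spirit of Wolfowitz [16]. It requires no compactness.

**Lemma 5.** Let $\mathcal R(T,0)<\infty$ and $\zeta>0$. There is a countably supported prior $\Pi$ on $\ell_2$ such that $\mathcal R(\hat\theta_\Pi,\theta)\le\mathcal R(T,\theta)+\zeta$ for all $\theta\in\ell_2$.

*Proof.* Let $\mathcal C$ be the set of summable functions $\pi:\ell_2\to[0,\infty)$ with $\pi(0)\ge1$. It is complete in the $\ell_1$ metric. Put $f_\theta=dP_\theta/dP_0$ and $m_\pi=\sum_\theta\pi(\theta)f_\theta\ge1$. The posterior mean for the normalization of $\pi$ has coordinates
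$$\hat\theta_{\pi,i}=X_i+m_\pi^{-1}\sum_\theta\pi(\theta)(\theta_i-X_i)f_\theta .$$
Both $m_\pi$ and the last sum depend continuously on $\pi$ in $L^1(P_0)$. Passing to almost surely convergent subsequences and using Fatou's lemma shows that
$$\Psi(\pi)=\mathbb E_0\big[m_\pi\|\hat\theta_\pi-T\|^2\big]\in[0,\infty]$$
is lower semicontinuous. It is finite at the unit mass at $0$.

Ekeland's principle [17] applies to any lower semicontinuous function on a complete metric space that is bounded below and not identically $+\infty$. It provides $\pi$ with $\Psi(\pi)<\infty$ and
$$\Psi(\pi')\ge\Psi(\pi)-\zeta\|\pi'-\pi\|_1\qquad\text{for all }\pi'\in\mathcal C.$$
Fix $\theta$ with $\mathcal R(T,\theta)<\infty$, and obtain $\pi'$ by adding mass $t$ at $\theta$. Then $\hat\theta_{\pi'}$ is the weighted average of $\hat\theta_\pi$ and $\theta$, with weights $m_\pi$ and $tf_\theta$. The two-point variance identity gives
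$$\Psi(\pi')=\Psi(\pi)+t\,\mathcal R(T,\theta)-t\,\mathbb E_\theta\Big[\frac{m_\pi}{m_\pi+tf_\theta}\|\hat\theta_\pi-\theta\|^2\Big].$$
So the last expectation is at most $\mathcal R(T,\theta)+\zeta$. Let $t\downarrow0$ and use monotone convergence. ∎

It remains to construct estimators, not necessarily Bayesian, with the two stated bounds.

### 6.2 Proof of (a)

We use Section 2 with $n=\infty$. For $0<x<1$, let $t=1/(1-x)$ and
$$\operatorname{pen}_x(d)=x^{-9/8}1\{d>x^{-3/2}\}.$$
Let $\hat d(x)$ be the smallest maximizer of $Y(d)-td-\operatorname{pen}_x(d)$. Since $Y(d)/d\to1$ almost surely, $\hat d$ is finite and is bounded on each interval $[x_0,1)$ with $x_0>0$. Define
$$T_i=X_i\int_0^11\{i\le\hat d(x)\}\,dx.$$

**Reduction to one level.** Put $d^*=D(t)$ and $\Xi(d)=\sum_{i\le d}(X_iZ_i-1)$. Set
$$J_x(d)=\sum_{i\le d}(xX_i^2-\theta_iX_i)=\Xi(d)-(1-x)(Y(d)-td),$$
so that $\mathbb EJ_x(d^*)=-\Phi(x)$. Also set
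$$A(d)=Y(d)-Y(d^*)-t(d-d^*),\qquad W(d)=\Xi(d)-\Xi(d^*)+A(d).$$
The definition of $\hat d$ gives $A(\hat d)\ge\operatorname{pen}_x(\hat d)-\operatorname{pen}_x(d^*)$. Hence
$$J_x(\hat d)-J_x(d^*)=W(\hat d)-(2-x)A(\hat d)\le\sup_d\,[W(d)-\operatorname{pen}_x(d)]+2\operatorname{pen}_x(d^*).$$
The right side is nonnegative. Call its expectation $e(x)$.

A measurable set $I\subset(0,1)$ satisfies $|I|^2\le\int_I2x\,dx$. If the integral defining $T$ is restricted to $[x_0,1)$, the loss is therefore at most $\|\theta\|^2+2\int_{x_0}^1J_x(\hat d(x))\,dx$. Take expectations and let $x_0\downarrow0$. Fatou's lemma and (4) give
$$\mathcal R(T,\theta)\le r+2\int_0^1e(x)\,dx,\qquad r=r(\theta).\tag{23}$$

**Maximal inequalities.** We have
$$W(d)=U(d)+[M(d)-td]-[M(d^*)-td^*]\le U(d),$$
where
$$U(d)=\sum_{i\le d}\xi_i-\sum_{i\le d^*}\xi_i,\qquad \xi_i=3\theta_iZ_i+2(Z_i^2-1).$$
The $\xi_i$ are independent and centred, with variance at most $9(1+\theta_i^2)$. A Gaussian integral gives $\log\mathbb Ee^{a\xi_i}\le9a^2(1+\theta_i^2)$ for $|a|\le1/8$.

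For $0<g_+\le x/2$ and $0<g_-\le1$, put $d^\pm=D((1\mp g_\pm)t)$. By (2), for $d\ge d^+$ and $d\le d^-$ respectively,
$$W(d)\le U(d)-\tfrac12g_\pm|M(d)-M(d^\pm)|.$$
Apply the maximal inequality for exponential supermartingales with $|a|=g_\pm/18$. On these two ranges it gives $W(d)\le U(d^\pm)+W_\pm$, where $W_\pm\ge0$ and
$$\Pr(W_\pm>z)\le e^{-g_\pm z/18}.\tag{24}$$
For any $d'\ge d^*$, Doob's inequality and (2) give
$$\mathbb E\max_{d^-\le d\le d'}U(d)\le C\sqrt{M(d')-M(d^-)}\le C\sqrt{t(d'-d^-)}.\tag{25}$$
As before, let $N=4(1+r)$.

**Levels $x\ge N^{-2}$.** Take $g_+=g_-=g=\frac12\min(x,N^{-1/3}\sqrt x)$. Then
$$e(x)\le C\sqrt{t(d^+-d^-)}+36/g+2x^{-9/8}.$$
The last two terms have integral at most $CN^{1/3}$ on this range.

If $d^-<i\le d^+$, then $b_i|x-\lambda_i^\circ|\le g$. This implies
$$x\le2\lambda_i^\circ,\qquad t\le2b_i,\qquad |x-\lambda_i^\circ|\le N^{-1/3}\sqrt{\lambda_i^\circ}/b_i.$$
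Summing over $i$ and using (4),
$$\int_0^1\sqrt x\;t\,(d^+-d^-)\,dx\le6N^{-1/3}\sum_i\lambda_i^\circ\le6N^{2/3}.$$
Since $x^{-1/2}$ is integrable, Cauchy–Schwarz bounds the integral of the first term by $CN^{1/3}$.

**Levels $x<N^{-2}$.** Take $g_+=x/2$ and $g_-=1$. If $i\le d^+$ then $\lambda_i^\circ>x/2$. Thus
$$d^*\le d^+\le2r/x\le x^{-3/2},$$
and $\operatorname{pen}_x(d^*)=0$. Use (25) with $d'=\lfloor x^{-3/2}\rfloor$, and use (24) outside $[d^-,d']$. This gives
$$e(x)\le Cx^{-3/4}+18+\mathbb E(W_+-x^{-9/8})_+\le Cx^{-3/4}+\frac{36}x\exp\Big(-\frac{x^{-1/8}}{36}\Big).$$
This bound is integrable on $(0,1)$.

By (23), $\mathcal R(T,\theta)\le r+CN^{1/3}$. Lemma 5 and Theorem 2 complete the proof of (a).

### 6.3 Proof of (b)

We use the exponential weighting inequality of Leung–Barron and Dalalyan–Salmon [12, 13], and include its short proof. Let $\pi$ be a probability on a countable family of finitely supported sequences in $[0,1]$. Let $\bar\lambda$ be their average with weights proportional to $\pi(\lambda)e^{-S(\lambda)/8}$. Then $T_i=\bar\lambda_iX_i$ satisfies
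$$\mathcal R(T,\theta)\le\inf_\lambda\,[r(\lambda,\theta)-8\log\pi(\lambda)].\tag{26}$$

For a finite family, differentiation gives
$$2X_i\partial_i\bar\lambda_i=\tfrac12y_i\operatorname{Cov}(\lambda_i,2\lambda_i-\lambda_i^2)\le y_i\operatorname{Var}(\lambda_i).$$
By (5), the risk is at most $\|\theta\|^2$ plus the expected weighted mean of $S$. As in Step 1, this mean is at most $S(\lambda)-8\log\pi(\lambda)$ for each $\lambda$. This proves (26) for finite families.

For a countable family,
$$\mathbb E_0e^{-S(\lambda)/8}=\prod_ie^{-\lambda_i/4}(1-\lambda_i/2+\lambda_i^2/4)^{-1/2}\le1.$$
The normalizing sum is therefore finite almost surely under $P_0$, and hence under every $P_\theta$. Finite truncation and Fatou's lemma give (26).

Our family consists of the zero sequence and one sequence for each pair of integers $m\ge2$, $1\le k<m$. That sequence is $(1-(i/m)^\beta)_+$, with $\beta\in(0,\infty]$ chosen so that its sum is $k$. Give it mass proportional to $m^{-3}$, and give zero mass proportional to 1.

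Pinsker's weights for $E(\alpha,B)$ are $\lambda_i=(1-(i/\mu)^\alpha)_+$ for some $\mu>1$. There are two cases.

*Case $\mu\le64(1+R_L)^4$.* Increase $\mu$ to $m=\lceil\mu\rceil$. The new $(i+1)$-th weight is at most the old $i$-th weight, so the sum grows by at most 1. Then increase the exponent until the sum is an integer. The resulting member $\lambda'$ satisfies $\lambda'\ge\lambda$ and $\sum(\lambda_i'-\lambda_i)\le2$. Hence $r(\lambda',\theta)\le R_L+4$ on $E$, and $-\log\pi(\lambda')\le C\log(2+R_L)$.

*Case $\mu>64(1+R_L)^4$.* We have
$$R_L\ge\lfloor\sqrt\mu\rfloor(1-\mu^{-\alpha/2})\ge\sqrt\mu\,\lambda_1/4,$$
so $\lambda_1\le1/(2+2R_L)$. The zero estimator then has risk at most
$$B^2=\frac q{(1-\lambda_1)^2}\le R_L(1+6\lambda_1)\le R_L+3.$$

In both cases (26) gives $\mathcal R(T,E)\le R_L+C\log(2+R_L)$. Lemma 5 and Theorem 2 prove (b). ∎

## 7. Proof of Theorem 4

### Proof of (a)

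Split $\{1,\dots,K^3\}$ into $K$ consecutive blocks of length $K^2$. For $\omega\in\{0,1\}^K$, define $E_\omega$ by
$$a_i=\frac12+\frac{k-1+\omega_k}{4K}\ \text{ on block }k,\qquad a_i=i\ \text{ for }i>K^3,\qquad B^2=\sum_{i\le K^3}a_i(1-a_i).$$
This is an ordered ellipsoid with $\kappa=1$ and $K^3/4\le R_L\le K^3/2$. Theorem 2 gives the stated range of $R(E_\omega)$. Let $G_\omega,\nu_\omega,\Lambda_\omega$ be as in Section 5.

Draw $\omega$ uniformly and then $\theta\sim G_\omega$. The pairs $(\omega_k,X^{(k)})$, where $X^{(k)}$ is block $k$ of the data, are independent. Given $\omega$, the coordinates in these blocks are $N(0,1/a_i)$.

The two possible densities $f_0,f_1$ of $X^{(k)}$ have relative entropy at most $K^2(2K)^{-2}/4=1/16$. Their total variation distance is therefore at most $1/4$. For large $K$, the event $\mathcal A_k=\{\|X^{(k)}\|\ge K\}$ has probability at least $1/2$ under each. Thus $\varpi_k=\min_{j=0,1}\Pr(\omega_k=j\mid X^{(k)})$ satisfies
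$$\mathbb E[\varpi_k1_{\mathcal A_k}]=\tfrac12\int_{\mathcal A_k}\min(f_0,f_1)\ge\tfrac18.$$

On $\mathcal A_k$, the two possible values of block $k$ of $\Lambda_\omega X$ are at distance at least $1/4$. One of them is at distance at least $1/8$ from block $k$ of $T$. The $\omega_k$ are independent given $X$, so
$$\mathbb Ee^{-\|T-\Lambda_\omega X\|^2}\le\mathbb E\prod_k\big[1-(1-e^{-1/64})\varpi_k1_{\mathcal A_k}\big]\le e^{-cK}.$$
By (21), $\nu_\omega\le CK^{3/2}G_\omega$. Jensen's inequality now gives
$$2^{-K}\sum_\omega\mathbb E_{\nu_\omega}\|T-\Lambda_\omega X\|^2\ge cK-C\log K.$$
By (22), some $\omega$ has $\mathcal R(T,E_\omega)\ge R_L(E_\omega)+cK-C\log K$. Since $R_L\ge R$, this proves (a).

### Proof of (b)

Apply Section 5 to $E(\alpha,B)$ with $\alpha=a/3\le1/3$, and let $B\to\infty$. Then $m\to\infty$, $\kappa m^\alpha\to1$ and $R_L\sim m\alpha/(1+\alpha)$.

The log-density of the $G$-marginal of $X$ relative to $P_0$ is
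$$U=\tfrac12\sum_i[\lambda_iX_i^2+\log(1-\lambda_i)].$$
Riemann sums give
$$\mathbb E_GU\sim\frac{m\alpha^2}{2(1-\alpha)},\qquad \operatorname{Var}_GU=O(m).$$
By (21), $|\mathbb E_\nu U-\mathbb E_GU|\le(e^H\operatorname{Var}_GU)^{1/2}=o(m)$. The relative entropy of the $\nu$-marginal with respect to $P_0$ is at most $H+\mathbb E_\nu U$.

Let $W=\int\|\vartheta\|^2d\Pi(\vartheta\mid X)$. The hypothesis and Jensen's inequality give $\mathbb E_0e^{aW}<\infty$. The entropy inequality then yields
$$\mathbb E_\nu W\le\frac{H+\mathbb E_\nu U+\log\mathbb E_0e^{aW}}a\le\big(\tfrac13+o(1)\big)R_L.$$

We may assume that $T=\hat\theta_\Pi$ has finite maximal risk on the ellipsoid. The posterior is an exponential family in each $X_i$, so $\partial_iT_i=\operatorname{Var}(\vartheta_i\mid X)\ge0$. Stein's identity gives
$$\mathbb E_\nu\sum_{i\le m}Z_i(\lambda_iX_i-T_i)\ge R_L-\mathbb E_\nu W\ge\big(\tfrac23-o(1)\big)R_L.$$
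By Cauchy–Schwarz,
$$\mathbb E_\nu\|T-\Lambda X\|^2\ge\big(\tfrac49-o(1)\big)\frac{R_L^2}m\ge\big(\tfrac a9-o(1)\big)R_L.$$
Substituting in (22) proves (b). ∎
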